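\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\newtheorem*{nota*}{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\BM}{\overline{H}}
\newcommand{\eu}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\title[Affine homology $3$-cells in $\mathrm{Bl}_C\P^3$]
{A short proof of the classification of affine homology $3$-cells in blow-ups of the projective $3$-space}
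\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagaoka classified the affine homology $3$-cells which are complements of anticanonical divisors in blow-ups of $\P^3$ along smooth curves, and showed that all but one are isomorphic to $\A^3$. We give a short proof of both results. The main point is that the affine part of the cubic surface in the boundary becomes a cylinder over a plane curve after a polynomial change of coordinates. We use neither the classification of cubic surfaces nor a characterization of $\A^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$. A smooth affine $3$-fold with the integral homology of a point is called an \emph{affine homology $3$-cell}. Kishimoto \cite{Kis} asked for the compactifications of contractible affine $3$-folds into Fano $3$-folds with second Betti number two. When the ambient space is a blow-up of $\P^3$ along a curve and the log canonical divisor is trivial, Nagaoka \cite{Nag18,Nag20} reduced the question to the following one.

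\begin{prob}[{\cite[Problem 1.2]{Nag20}}]\label{prob}
In $\P^3_{[x:y:z:t]}$, consider a smooth connected curve $C$, a plane $S_1\not\supset C$, and an irreducible cubic surface $S_2$ of multiplicity one along $C$. Let $\vp\colon V\to\P^3$ be the blow-up of $C$, let $D_i\subset V$ be the strict transform of $S_i$, and put $U\coloneqq V\setminus(D_1\cup D_2)$. For which $(C,S_1,S_2)$ is $U$ an affine homology $3$-cell, and what is $U$ in that case?
\end{prob}

One triplet is exceptional.

\begin{ex}[{\cite[Example 1.1]{Nag20}}]\label{ex}
Take $C=\{x=y=-z\}$, $S_1=\{z=0\}$ and $S_2=\{x^2z+y^3=0\}$. In the chart $z=1$, the ring of $U$ is generated by $t$, $\zeta=x^2+y^3$, $\xi=-(x+1)/\zeta$ and $\eta=-(y+1)/\zeta$; see \eqref{eq:U}. Thus $U\cong\A^1\times W(3,2)$ for the surface
\[
W(3,2)\coloneqq\left\{\frac{(\xi\zeta+1)^2-(\eta\zeta+1)^3}{\zeta}=1\right\}\subset\A^3_{(\xi,\eta,\zeta)}
\]
of tom Dieck and Petrie \cite{tDP}. This surface has logarithmic Kodaira dimension one, so $U\not\cong\A^3$ by cancellation for $\A^2$ \cite{Fuj,MS}.
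\end{ex}

The purpose of this paper is to reprove the two theorems with which Nagaoka solved Problem \ref{prob}. The surfaces $G_i$ and $R_i$ are defined in Table \ref{tb:eq}, with the names used in \cite{Nag20}. For $\gamma=\infty$, the planes $\{y=\gamma x\}$ and $\{z=\gamma y\}$ mean $\{x=0\}$ and $\{y=0\}$.

\begin{table}[htbp]
\centering
\caption{The cubic surfaces in Theorem \ref{thm:triple}}\label{tb:eq}
\begin{tabular}{|c|l|}\hline
$G_1$ & $xy^2+yt^2+z^3$\\ \hline
$G_2$ & $xyt+xz^2+y^3$\\ \hline
$G_4$ & $x^2y-x^2z-xy^2+xz^2+y^3-y^2t+yzt$\\ \hline
$G_5$ & $x^2y+xz^2+y^2t$\\ \hline
$G_6$ & $xy^2+xyt+xzt+yt^2$\\ \hline
$G_9$ & $x^2y-x^2z+xy^2-xyz+xz^2-y^2t$\\ \hline
$G_{10}$ & $x^2y-x^2z-2xyz+xz^2+y^2t$\\ \hline
$G_{11}$ & $x^2y+x^2z-xy^2+xyt-xzt-yt^2$\\ \hline
$R_1$ & $x^2z+y^3$\\ \hline
$R_2$ & $x^2z+y^3+y^2z$\\ \hline
$R_3$ & $x^2z+y^3+y^2t$\\ \hline
$R_4$ & $x^2z+y^3+xyt$\\ \hline
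\end{tabular}
\end{table}

\begin{thm}[{\cite[Theorem 1.2]{Nag20}}]\label{thm:triple}
In Problem \ref{prob}, put $F\coloneqq S_1\cap S_2$. The $3$-fold $U$ is an affine homology $3$-cell exactly in the following cases, up to projective equivalence.
\begin{enumerate}
\item[\textup{(a)}] $S_2$ is a cone over an elliptic curve with vertex in $S_1$, the curve $C$ is elliptic of degree $3$ or $4$, and $\sharp(C\cap S_1)=B_2(F)$.
\item[\textup{(b)}] $(S_1,S_2)=(\{y=\gamma x\},R_1)$ with $\gamma\in\C$, the curve $C$ is rational of degree $3$ or $4$, and $\sharp(C\cap S_1)=B_2(F)$.
\item[\textup{(c)}] $(S_1,S_2)=(\{y=\gamma x\},R_2)$ with $\gamma\in\P^1$, the curve $C$ is rational of degree $3$ or $4$, and $\sharp(C\cap S_1)=B_2(F)+1$.
\item[\textup{(d)}] $C$ is rational, $\sharp(C\cap S_1)=1$, and $(S_1,S_2)$ is one of
\begin{gather*}
(\{y=0\},G_1),\quad(\{z=\gamma y\},G_5),\quad(\{t=0\},G_6),\\
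(\{y=0\},G_9),\quad(\{y=0\},G_{10}),\quad(\{x=t\},G_{11}),\\
(\{x=0\},R_1),\quad(\{y=\gamma x\},R_3),\quad(\{x=0\},R_4),
\end{gather*}
where $\gamma\in\P^1$.
\item[\textup{(e)}] $C$ is rational, the natural map $H_1(C\setminus S_1,\Z)\to H_1(S_2\setminus S_1,\Z)$ is bijective, and $(S_1,S_2)$ is one of
\[
(\{y=0\},G_2),\quad(\{y=0\},G_4),\quad(\{y=\gamma x\},R_4),
\]
where $\gamma\in\C$.
\item[\textup{(f)}] $(C,S_1,S_2)$ is the triplet of Example \ref{ex}.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Nag20}}]\label{thm:isom}
In the cases \textup{(a)}--\textup{(e)}, $U$ is isomorphic to $\A^3$.
\end{thm}

Together with Example \ref{ex}, they give at once:

\begin{cor}
An affine homology $3$-cell $U$ as in Problem \ref{prob} is isomorphic to $\A^3$ or to $\A^1\times W(3,2)$, and the second occurs only in the case \textup{(f)}.
\end{cor}

The only earlier proof known to us is Nagaoka's. It starts from the projective classifications of normal and non-normal cubic surfaces \cite{BL,LPS,AF}, examines their plane sections, and enumerates classes of smooth rational curves on four minimal resolutions. The isomorphism $U\cong\A^3$ is then obtained case by case, in several cases from Kaliman's theorem on $\A^2$-fibrations \cite{Kal}.

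We work instead with the affine surface $X=S_2\setminus S_1$. If $U$ is an affine homology $3$-cell, then the second Borel--Moore homology group of $X$ vanishes. One intersection number then forces $S_2$ to be singular at infinity, so the equation of $X$ is linear in one variable. The same vanishing reduces this equation to six types, with no distinction between normal and non-normal surfaces. One type contradicts the smoothness of $C$. In the other five, $X$ is a cylinder in suitable polynomial coordinates, and outside the case (f) we can write down three generators of the ring of $U$. Besides standard algebraic topology, plane cubics and the $27$ lines, the proof needs only the Abhyankar--Moh--Suzuki theorem, which \cite{Nag20} also uses.

Several ideas are taken from earlier work. Proposition \ref{prop:crit} is the argument of Kaliman and Zaidenberg \cite[Theorem 3.1]{KZ}, arranged so that the divisor may be singular. Kaliman, V\'en\'ereau and Zaidenberg \cite{KVZ} studied modifications along a cylinder through the projection of the center to the base curve, as we do in Proposition \ref{prop:section}. Proposition \ref{prop:plane} follows Nagaoka's treatment of the case (d), and the fact that the curves at infinity must generate the second homology is used, surface by surface, in \cite[\S6]{Nag20}. The work closest to \S\ref{sec:cubic} is the classification of cubic surfaces isomorphic to $\A^2$, by Ohta \cite{Oht} and by Blanc and van Santen \cite{BvS}. The latter also write the equation as linear in one variable, and they obtain our types (II)--(IV) using theorems of Sathaye \cite{Sat} and Russell \cite{Rus}. Our hypothesis on $X$ is weaker, and Lemmas \ref{lem:sing} and \ref{lem:ab} are what allow this approach to work under it. None of the results mentioned in this paragraph is assumed below.

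The paper is organized as follows.

In \S\ref{sec:BM}, we express the acyclicity of $U$ in terms of $X$ and $C$. In \S\ref{sec:cyl}, we apply this criterion to cylinders. In \S\ref{sec:cubic}, we find the possible equations of $X$.

Cones are treated in \S\ref{sec:cone}. In \S\ref{sec:rest}, we treat the other equations and deduce Theorems \ref{thm:triple} and \ref{thm:isom}.

\begin{nota*}
We keep the notation of Problem \ref{prob} and add the following.
\begin{itemize}
\item $\A^3\coloneqq\P^3\setminus S_1$, $X\coloneqq S_2\cap\A^3$ and $\Gamma\coloneqq C\cap\A^3$.
\item $f$: an irreducible cubic polynomial defining $X$.
\item $I\subset\mathcal O(\A^3)$: the ideal of $\Gamma$.
\item $X^\circ\coloneqq X\setminus\Sing X$ and $\Gamma^\circ\coloneqq\Gamma\cap X^\circ$. The curve $\Gamma^\circ$ is non-empty because $S_2$ has multiplicity one along $C$.
\item $H_i$, $H^i$, $\BM_i$: homology, cohomology and Borel--Moore homology with coefficients in $\Z$.
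\item $B_i$, $\eu$: Betti numbers and the topological Euler number.
\item $\theta$: a generator of $H^1(\C^*)$.
\end{itemize}
Three generators of the algebra $\mathcal O(\A^3)$ are called \emph{polynomial coordinates}, and \emph{affine coordinates} if they have degree one. Two pairs $(S_1,S_2)$ are projectively equivalent if and only if their polynomials $f$ are proportional in suitable affine coordinates.
\end{nota*}

\section{Borel--Moore homology}\label{sec:BM}

This section contains all that we need about the topology of $U$. We use the following standard properties; see \cite[\S19.1]{Ful}. Here $Y'$ is a closed algebraic subset of an algebraic set $Y$ of dimension $n$.
\begin{enumerate}
\item[(H1)] There is an exact sequence
\[
\cdots\to\BM_i(Y')\to\BM_i(Y)\to\BM_i(Y\setminus Y')\xrightarrow{\partial}\BM_{i-1}(Y')\to\cdots.
\]
Also $\BM_{i+2}(Y\times\A^1)\cong\BM_i(Y)$, and $\BM_i(Y)=H_i(Y)$ for compact $Y$.
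\item[(H2)] If $Y$ is a smooth variety, then $\BM_i(Y')\cong H^{2n-i}(Y,Y\setminus Y')$, compatibly with restriction to open subsets. In particular $\BM_i(Y)\cong H^{2n-i}(Y)$.
\item[(H3)] $\BM_{2n}(Y)$ is the group of $n$-cycles of $Y$. Let $Y$ be a variety, $Y'\ne Y$, and let $g$ be a regular function on $Y$ with no zero outside $Y'$. Then $\partial(g^*\theta\cap[Y\setminus Y'])=\pm\dv(g)$ in $\BM_{2n-2}(Y')$.
\end{enumerate}
For an affine plane curve $B$ with closure $\ol B\subset\P^2$, the connectedness of $\ol B$ and (H1) give $\BM_0(B)=0$ and an exact sequence of free groups
\begin{equation}\label{eq:curve}
0\to H_1(\ol B)\to\BM_1(B)\to\Z^{\sharp(\ol B\setminus B)-1}\to0.
\end{equation}

As $C\not\subset S_1$, we have $D_1=\vp^{-1}(S_1)$. So $U$ is the complement of the strict transform of $X$ in the blow-up of $\A^3$ along $\Gamma$. This is the chart on which $f$ generates the pull-back of $I$, that is,
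\begin{equation}\label{eq:U}
U=\Spec\mathcal O(\A^3)[I/f].
\end{equation}
In particular $U$ is always smooth and affine.

\begin{prop}\label{prop:crit}
$U$ is an affine homology $3$-cell if and only if $\BM_i(X)=0$ for $i\le2$ and the composite of restriction maps
\[
\rho\colon\BM_3(X)\to\BM_3(X^\circ)\cong H^1(X^\circ)\to H^1(\Gamma^\circ)
\]
is bijective.
\end{prop}

\begin{proof}
Let $E$ be the intersection of $U$ with the exceptional divisor. Then $\dv(f\circ\vp)=E$ on $U$, and $\vp$ identifies $U\setminus E$ with $W\coloneqq\A^3\setminus X$. The points of $E$ over $p\in\Gamma$ are the normal directions of $\Gamma$ at $p$ on which $df$ is non-zero. Hence $E$ is an $\A^1$-bundle over $\Gamma^\circ$, and $\vp(U)\subset M\coloneqq\A^3\setminus\Sing X$.

By the five lemma, $U$ is acyclic if and only if the composite
\[
H^{j+2}(\A^3,W)\to H^{j+2}(M,W)\xrightarrow{\vp^*}H^{j+2}(U,W)
\]
is bijective for all $j\in\Z$. The Thom classes of $X^\circ\subset M$ and $E\subset U$ are the pull-backs of the orientation class in $H^2(\C,\C^*)$ by $f$ and $f\circ\vp$. So (H2) and the Thom isomorphisms identify this composite with
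\[
\BM_{4-j}(X)\to H^j(X^\circ)\to H^j(E)\cong H^j(\Gamma^\circ).
\]
It is bijective for $j\le0$, since $X$ and $\Gamma^\circ$ are irreducible. It is $\rho$ for $j=1$. For $j\ge2$ its target is zero, since $\Gamma^\circ$ is an affine curve.
\end{proof}

\section{Curves in cylinders}\label{sec:cyl}

Every isomorphism $U\cong\A^3$ in this paper comes from one of the two propositions of this section.

\begin{assu}\label{as:cyl}
There are polynomial coordinates $(u,v,w)$ with $f\in\C[u,v]$.
\end{assu}

Then $X=B\times\A^1$ for an irreducible curve $B\subset\A^2$. Let $B^\circ$ be its smooth locus and $\pi\colon\Gamma\to B$ the projection. We have $\BM_i(X)=0$ for $i\le2$. So $U$ is an affine homology $3$-cell if and only if
\begin{equation}\label{eq:rho}
\rho\colon\BM_1(B)\to H^1(B^\circ)\xrightarrow{\pi^*}H^1(\Gamma^\circ)
\end{equation}
is bijective. When $\BM_1(B)=0$, this just says that $\Gamma^\circ\cong\A^1$.

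\begin{prop}\label{prop:plane}
If $f=u$, then the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $U$ is an affine homology $3$-cell.
\item[\textup{(2)}] $\Gamma\cong\A^1$, that is, $C$ is rational and $\sharp(C\cap S_1)=1$.
\item[\textup{(3)}] $U\cong\A^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Only $(2)\Rightarrow(3)$ remains to be shown. The Abhyankar--Moh--Suzuki theorem \cite{AM,Suz} states that a closed curve in $\A^2$ isomorphic to $\A^1$ is mapped onto a coordinate axis by an automorphism of $\A^2$. So we may change $(v,w)$ to have $I=(u,v)$. Then $U=\Spec\C[u,v/u,w]$ by \eqref{eq:U}.
\end{proof}

\begin{prop}\label{prop:section}
If $\BM_1(B)\ne0$, then the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $U$ is an affine homology $3$-cell.
\item[\textup{(2)}] $\pi\colon\Gamma\to B$ is an isomorphism.
\item[\textup{(3)}] $U\cong\A^3$.
\end{enumerate}
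\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$: Since \eqref{eq:rho} is bijective, $\pi$ is non-constant, say of degree $k$, and
\[
\eu(\Gamma^\circ)=1-\rank\BM_1(B)=\eu(B)\le0.
\]
Each fiber of $\Gamma^\circ\to B^\circ$ has at most $k$ points, and all but finitely many have exactly $k$. Therefore
\[
\eu(\Gamma^\circ)\le k\,\eu(B^\circ)\le\eu(B^\circ)=\eu(B)-\sharp\Sing B\le\eu(B),
\]
and equality holds throughout. Thus $B$ is smooth and every fiber has $k$ points, so that $\pi$ is an unramified covering. Moreover $k=1$ or $\eu(B)=0$. In the second case $B\cong\Gamma\cong\C^*$ and $\rho$ is multiplication by $\pm k$, so again $k=1$.

$(2)\Rightarrow(3)$: The curve $\Gamma$ is the graph of a regular function on $B$. Hence $I=(f,w-h)$ for some $h\in\C[u,v]$, and $U=\Spec\C[u,v,(w-h)/f]$ by \eqref{eq:U}.

The implication $(3)\Rightarrow(1)$ is clear.
\end{proof}

\section{Affine equivalence classes of cubic surfaces}\label{sec:cubic}

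The curve $C$ plays no role in this section. We determine $f$ under the following hypothesis alone.

\begin{assu}
$\BM_2(X)=0$.
\end{assu}

\subsection{Projection from a singular point at infinity}

\begin{lem}\label{lem:sing}
$S_2$ has a singular point on $S_1$.
\end{lem}

\begin{proof}
Suppose that $S_2$ is smooth along $F$. Write $f=f_3+f_2+f_1+f_0$ with $f_i$ homogeneous of degree $i$. The plane cubic $F=\{f_3=0\}$ is reduced, since a zero of $f_2$ on a multiple line of $F$ would be a singular point of $S_2$. Its components $F_i$, of degrees $d_i$, are Cartier divisors on $S_2$. B\'ezout's theorem in $S_1$ gives $(F_i\cdot F_j)=d_id_j$ for $i\ne j$. As $(F_j\cdot F)=d_j$ and $\sum d_i=3$, we get $(F_j\cdot F_j)=d_j^2-2d_j$.

There is a line $L\subset S_2$ not contained in $S_1$. Indeed, if $S_2$ is smooth, it contains $27$ lines. Otherwise we put a singular point at the origin, so that $f=f_3+f_2$, and a common zero of $f_2$ and $f_3$ in $\P^2$ gives such a line.

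By (H1), the map $H_2(F)\to H_2(S_2)$ is surjective. Write $[L]=\sum n_i[F_i]$ with $n_i\in\Z$. Then $\sum n_id_i=(L\cdot F)=1$, and hence
\[
0\le(L\cdot F_j)=d_j(1-2n_j)
\]
for each $j$. Since $1-2n_j$ is odd, $(L\cdot F_j)\ge d_j$. Summing over $j$ gives $1\ge3$, which is absurd.
\end{proof}

Choose affine coordinates $(u,v,w)$ such that the point at infinity of the $w$-axis is singular on $S_2$. Then
\begin{equation}\label{eq:ab}
f=a(u,v)\,w+b(u,v),\qquad\deg a\le2,\quad\deg b\le3.
\end{equation}

\begin{lem}\label{lem:ab}
Suppose that $f$ has the form \eqref{eq:ab} with $a$ non-constant, and let $A\coloneqq\{a=0\}\subset\A^2$ with its reduced structure.
\begin{enumerate}
\item[\textup{(1)}] After an affine change of $(u,v)$ and a scaling of $w$, the polynomial $a$ is $u$, $u^2$, $u(u-1)$ or $v-u^2$. In particular $A$ is a disjoint union of copies of $\A^1$.
\item[\textup{(2)}] On each of these copies, $b$ is a non-zero polynomial of degree at most one.
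\end{enumerate}
\end{lem}

\begin{proof}
The set $Z\coloneqq\{a=b=0\}\subset\A^2$ is finite because $f$ is irreducible. The complement of $Z\times\A^1$ in $X$ projects isomorphically onto $\A^2\setminus A$. So (H1) gives an exact sequence
\[
\BM_3(\A^2\setminus A)\xrightarrow{\partial}\BM_2(Z\times\A^1)\to\BM_2(X)\to\BM_2(\A^2\setminus A)\to0.
\]
Thus $\partial$ is surjective and $\BM_2(\A^2\setminus A)=0$. Also, (H1) for $A\subset\A^2$ gives $\BM_{i+1}(\A^2\setminus A)\cong\BM_i(A)$ for $i=1,2$.

(1) Since $\BM_1(A)=0$, the curve $A$ has only one point at infinity by \eqref{eq:curve}. So the leading form of $a$ is a power of a linear form, which leaves the four polynomials listed.

(2) Let $a_i$ be the distinct irreducible factors of $a$. By (H3) on $\A^2$, the classes dual to $a_i^*\theta$ generate $\BM_3(\A^2\setminus A)\cong\BM_2(A)$. By (H3) on $X$, the cycles $\dv(a_i|_X)$ therefore generate the free group on the lines $\{p\}\times\A^1$, $p\in Z$. These cycles are effective and have disjoint supports, so each is zero or a single line with multiplicity one. But $\dv(a_i|_X)$ is the cycle of the scheme $\{a_i=b=0\}\times\A^1$. Hence $b$ has at most one zero on $\{a_i=0\}$, counted with multiplicity.
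\end{proof}

\subsection{Normal forms}

\begin{prop}\label{prop:forms}
Up to a constant factor and the choice of affine coordinates, $f$ is of one of the following types.
\begin{enumerate}
\item[\textup{(I)}] $f\in\C[u,v]$.
\item[\textup{(II)}] $f=w+b$, where $b$ is one of
\[
u^3+v^2,\quad u^3+uv,\quad u^2v+v^2,\quad u^2v,\quad uv(u+v-1),\quad uv(u+v).
\]
\item[\textup{(III)}] $f=u(w+q)+v$, where $q$ is $v^2$, $v(v-u)$ or $uv$.
\item[\textup{(IV)}] $f=u(uw+v^2+\beta v)+v$, where $\beta\in\C$.
\item[\textup{(V)}] $f=u(w+q)+1$, where $q$ is $v^2$, $v(v-u)$ or $uv$.
\item[\textup{(VI)}] $f=u(uw+r(v))+1$, where $\deg r=2$.
\end{enumerate}
\end{prop}

\begin{proof}
Among all expressions \eqref{eq:ab} in affine coordinates, take one with $\deg a$ minimal, where $\deg0=-\infty$. If $a=0$, we have type (I). Otherwise we may assume that $a=1$ or that $a$ is as in Lemma \ref{lem:ab}. We use three remarks.
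\begin{enumerate}
\item[(i)] By changing $w$, we may add $am$ to $b$ for any $m\in\C[u,v]$ with $\deg m\le1$.
\item[(ii)] If $a$ is $1$ or $u$, and $b$ is a sum of two forms of different degrees, we may multiply these forms by independent non-zero constants. For this, scale $u$ and $v$ by a common factor, and then scale $f$ and $w$.
\item[(iii)] If $f$ has degree at most one in $v$, then by minimality the coefficient of $v$ has degree at least $\deg a$.
\end{enumerate}

\emph{The case $a=1$.} Let $b_3$ and $b_2$ be the cubic and quadratic parts of $b$. The lower terms can be dropped by (i). After a linear change, $b_3$ is $uv(u+v)$, $u^2v$ or $u^3$. Translations of $(u,v)$ add to $b_2$ arbitrary linear combinations of the two partial derivatives of $b_3$. In the first two cases, this makes $b_2$ a multiple of $uv$ and of $v^2$ respectively. In the third, a substitution $v\mapsto v+cu$ followed by a translation makes $b_2$ a multiple of $v^2$ or $uv$, and this multiple is non-zero by (iii). Now (ii) gives type (II).

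\emph{The case $a=u$.} Write $b=uq(u,v)+l(v)$. By Lemma \ref{lem:ab}, we may assume that $l$ is a non-zero constant or $v$. By (i), we may assume that $q$ is a quadratic form, and $q\ne0$ as $\deg f=3$. A substitution $v\mapsto cv+c'u$ with $c\neq0$ makes $q$ proportional to $v^2$, $v(v-u)$, $uv$ or $u^2$. The multiple of $u$ which it adds to $l$ is removed by (i). Since (iii) excludes $u^2$, we get type (III) or (V) by (ii).

\emph{The case $a=v-u^2$.} By Lemma \ref{lem:ab}, $l(u)\coloneqq b(u,u^2)$ has degree at most one. Then $b-l=am$ with $\deg m\le1$, so we may assume that $f=(v-u^2)w+l(u)$. This contradicts (iii).

\emph{The case $a=u^2$ or $u(u-1)$.} Dividing $b$ by $a$ and using (i), we may assume that $b=ur(v)+l(v)$ with $\deg r\le2$. By Lemma \ref{lem:ab}, $l=b(0,v)$ is non-zero of degree at most one. So $\deg r=2$ by (iii). Then $b(1,v)$ has degree two, and Lemma \ref{lem:ab} forces $a=u^2$. If $l$ is constant, we have type (VI). Otherwise we may assume that $l=v$. The substitution $v\mapsto v-r(0)u$ and (i) achieve $r(0)=0$, and a scaling of $u$ and $w$ makes $r$ monic. This is type (IV).
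\end{proof}

\begin{lem}\label{lem:table}
Up to projective equivalence, the pairs $(S_1,S_2)$ of types \textup{(II)}--\textup{(IV)} are the pairs in \textup{(d)} other than $(\{x=0\},R_1)$, and those of type \textup{(V)} are the pairs in \textup{(e)}.
\end{lem}

\begin{proof}
Each row of Table \ref{tb:match} identifies $\P^3\setminus S_1$ with a chart on which the linear form defining $S_1$ is a non-zero constant. Substituting the given $(u,v,w)$ into the normal form yields exactly the polynomial of Table \ref{tb:eq} on that chart. All the normal forms and all the pairs in question occur.
\end{proof}

\begin{table}[htbp]
\centering
\caption{Affine coordinates for the pairs in (d) and (e). Here $\gamma\in\C$, and $\gamma\ne0$ in the row of $R_3$ of type (III).}\label{tb:match}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|l|c|l|l|}\hline
Type & $b$, $q$ or $\beta$ & $S_2$ & Chart & $(u,v,w)$\\ \hline
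(II) & $u^3+v^2$ & $G_1$ & $y=1$ & $(z,\ t,\ x)$\\
 & $u^3+uv$ & $R_4$ & $x=1$ & $(y,\ t,\ z)$\\
 & $u^2v+v^2$ & $G_5$ & $y=1$ & $(z,\ x,\ t)$\\
 & $u^2v$ & $R_3$ & $x=1$ & $(y,\ y+t,\ z)$\\
 & $u^2v$ & $R_3$ & $y=1$ & $(x,\ z,\ t+1)$\\
 & $uv(u+v-1)$ & $G_9$ & $y=1$ & $(x,\ 1-z,\ x-t)$\\
 & $uv(u+v)$ & $G_{10}$ & $y=1$ & $(x,\ 1-z,\ t-x)$\\ \hline
(III) & $v^2$ & $G_6$ & $t=1$ & $(x,\ y,\ y+z)$\\
 & $v(v-u)$ & $G_{11}$ & $x-t=1$ & $(-x,\ -y,\ -y-z)$\\
 & $uv$ & $R_3$ & $y-\gamma x=2$ & $(y-1,\ y+t+z/\gamma^2,\ 2(y+t-z/\gamma^2))$\\ \hline
(IV) & $2\gamma$ & $G_5$ & $z-\gamma y=1$ & $(y,\ x,\ t+\gamma^2x)$\\ \hline
(V) & $v^2$ & $G_2$ & $y=1$ & $(x,\ z,\ t)$\\
 & $v(v-u)$ & $G_4$ & $y=1$ & $(1-z,\ -x,\ -2x-t)$\\
 & $uv$ & $R_4$ & $y-\gamma x=1$ & $(x,\ z+\gamma t+\gamma^3x+3\gamma^2,\ t+3\gamma)$\\ \hline
\end{tabular}
\end{table}

\section{The case $S_2$ is a cone with vertex in $S_1$}\label{sec:cone}

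Here we translate the results of \S\ref{sec:cyl} into the terms of Theorem \ref{thm:triple}.

\begin{assu}
$f$ is of type (I).
\end{assu}

Equivalently, $S_2$ is the cone over an irreducible plane cubic $\ol B$, and $S_1$ is the cone with the same vertex over a line $\ell$. Assumption \ref{as:cyl} holds with $B=\ol B\setminus\ell$, and $B_2(F)=\sharp(\ol B\cap\ell)$. If $\ol B$ is cuspidal or nodal, we may take $S_2=R_1$ or $R_2$ respectively. The singular point of $\ol B$ is then $\{x=y=0\}$.

\begin{prop}\label{prop:cusp}
We have $\BM_1(B)=0$ if and only if $(S_1,S_2)$ is projectively equivalent to $(\{x=0\},R_1)$ or $(\{z=0\},R_1)$. For the second pair, $U$ is an affine homology $3$-cell if and only if \textup{(f)} holds.
\end{prop}

\begin{proof}
By \eqref{eq:curve}, $\BM_1(B)=0$ means that $\ol B$ is cuspidal and meets $\ell$ in one point. The only such lines are the cuspidal tangent $\{x=0\}$ and the inflectional tangent $\{z=0\}$.

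For the second pair, $B=\{x^2+y^3=0\}$ and $B^\circ\cong\C^*$. By \eqref{eq:rho}, $U$ is an affine homology $3$-cell if and only if $\Gamma^\circ\cong\A^1$. Since every morphism $\A^1\to\C^*$ is constant, this means that $\Gamma=\{p\}\times\A^1$ for some $p\in B^\circ$. A scaling $(x,y)\mapsto(s^3x,s^2y)$ moves $p$ to $(-1,-1)$, which gives Example \ref{ex}.
\end{proof}

\begin{prop}\label{prop:abc}
One of \textup{(a)}, \textup{(b)} and \textup{(c)} holds if and only if $\BM_1(B)\ne0$ and $\pi\colon\Gamma\to B$ is an isomorphism.
\end{prop}

\begin{proof}
The curve $B$ is smooth when $\ol B$ is smooth or $\ell$ passes through its singular point, and only then. By Proposition \ref{prop:cusp}, the pairs $(S_1,S_2)$ in (a)--(c) are therefore exactly those with $B$ smooth and $\BM_1(B)\ne0$. Fix such a pair. The number $n$ of punctures of $B$ is $B_2(F)+1$ if $\ol B$ is nodal, and $B_2(F)$ otherwise.

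If $\pi$ is constant, then $C$ is a line. If $\pi$ has degree $k\ge1$, cut $C$ with a general plane through the vertex. This gives $\deg C=3k+\varepsilon$, where $\varepsilon\in\{0,1\}$ is the multiplicity of the smooth curve $C$ at the vertex. Hence $\pi$ is birational if and only if $\deg C$ is $3$ or $4$. In that case $C$ is the normalization of $\ol B$, so it has the genus stated in (a)--(c), and $\pi$ is an open immersion. This immersion is surjective if and only if $\sharp(C\cap S_1)=n$.
\end{proof}

\section{The remaining cases}\label{sec:rest}

We now show that the types (II)--(V) are also cylinders, and we exclude the type (VI).

\begin{prop}\label{prop:d}
Let $(S_1,S_2)$ be one of the pairs in \textup{(d)}. Then $U$ is an affine homology $3$-cell if and only if \textup{(d)} holds, and in that case $U\cong\A^3$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:plane}, it is enough to extend $f$ to polynomial coordinates. This is clear for $(\{x=0\},R_1)$, where $f=z+y^3$. The other pairs are of types (II)--(IV) by Lemma \ref{lem:table}. Take $(f,u,v)$ for type (II) and $(f,u,w+q)$ for type (III). For type (IV) we use Nagata's automorphism \cite{Nagata}. Put
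\[
P\coloneqq uw+v^2+\beta v,\qquad w'\coloneqq w-(2v+\beta)P-uP^2.
\]
Then $f=v+uP$ and $uw'+f^2+\beta f=P$. So $\C[f,u,w']$ contains $P$, hence $v$, and hence $w$.
\end{proof}

\begin{prop}\label{prop:e}
Let $(S_1,S_2)$ be one of the pairs in \textup{(e)}. Then $U$ is an affine homology $3$-cell if and only if \textup{(e)} holds, and in that case $U\cong\A^3$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:table}, $f=u(w+q)+1$. So Assumption \ref{as:cyl} holds for the coordinates $(u,w+q,v)$, with $B\cong\C^*$. As $X$ is smooth, $\rho$ is the dual of the map $H_1(\Gamma)\to H_1(X)$ of free groups. Thus $U$ is an affine homology $3$-cell if and only if this map is bijective. In that case Proposition \ref{prop:section} gives $U\cong\A^3$ and $\Gamma\cong\C^*$, so $C$ is rational.
\end{proof}

\begin{lem}\label{lem:VI}
If $f$ is of type \textup{(VI)}, then $U$ is not an affine homology $3$-cell.
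\end{lem}

\begin{proof}
The map $(u,v)\colon X\to\C^*\times\A^1$ is an isomorphism. If $U$ were an affine homology $3$-cell, then $u^*\colon H^1(\C^*)\to H^1(\Gamma)$ would be bijective by Proposition \ref{prop:crit}. Then $\Gamma\cong\C^*$ and $u\colon\Gamma\to\C^*$ has degree one, so $u$ has a simple zero at some $p\in C$.

Let $m\ge0$ be the order of the pole of $v$ at $p$, with $m=0$ if $v$ is regular there. On $C$ we have
\[
w=-u^{-2}-u^{-1}r(v).
\]
So $w$ has a pole at $p$ of order $2$ if $m=0$, and of order $2m+1$ if $m\ge1$. In both cases the order is at least $m+2$. Hence $1/w$, $u/w$ and $v/w$ all vanish to order at least two at $p$. But they are the coordinates of an affine chart of $\P^3$, so the embedding $C\hookrightarrow\P^3$ has zero differential at $p$. This contradicts the smoothness of $C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:triple} and \ref{thm:isom}]
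In the cases (a)--(c), we have $U\cong\A^3$ by Propositions \ref{prop:abc} and \ref{prop:section}. In the cases (d) and (e), the same holds by Propositions \ref{prop:d} and \ref{prop:e}. In the case (f), $U$ is an affine homology $3$-cell by Proposition \ref{prop:cusp}. This proves Theorem \ref{thm:isom} and one direction of Theorem \ref{thm:triple}.

Conversely, let $U$ be an affine homology $3$-cell. Then $\BM_2(X)=0$ by Proposition \ref{prop:crit}, so $f$ is of one of the types (I)--(V) by Proposition \ref{prop:forms} and Lemma \ref{lem:VI}. If $f$ is of type (I) and $\BM_1(B)\ne0$, then one of (a)--(c) holds by Propositions \ref{prop:section} and \ref{prop:abc}. If $f$ is of type (I) and $\BM_1(B)=0$, then (d) or (f) holds by Propositions \ref{prop:cusp} and \ref{prop:d}. For the types (II)--(V), Lemma \ref{lem:table} and Propositions \ref{prop:d} and \ref{prop:e} give (d) or (e).
\end{proof}

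\end{document}
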